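\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bV}{{\mathbf V}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ve}{\varepsilon}
\newcommand{\gs}{{\gamma_*}}

\begin{document}
\title[Optimal nonconventional moderate deviations]{Optimal moderate deviations theorems and concentration inequalities for nonconventional sums}
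\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact zone of Gaussian moderate deviations for the sums
$S_N=\sum_{n=1}^NF(\xi_n,\xi_{2n},\dots,\xi_{\ell n})$ under the mixing and moment conditions with which Hafouta reached $N^{1/(4\gamma+2)}$ standard deviations. For an explicit $\gs\le\max(1,\gamma)$ we show that the logarithm of the ratio between the tail of the normalized sum at $x$ and the normal tail is $O((1+x^3)/\sqrt N)$ for all $0\le x\le cN^{1/(4\gs-2)}$. We also prove the moderate deviation principle at all scales $o(N^{1/(4\gs-2)})$, a Bernstein type inequality with the exponent $1/\gs$ in place of $1/(1+\gamma)$, and Cram\'er expansions of every order. These three results need no stationarity and allow arbitrary one-to-one indexes $q_i(n)$ in place of $in$. The zone and the exponent are shown to be optimal for all values of the parameters. For bounded $F$ and exponential mixing the zone grows from $N^{1/6}$ to $N^{1/2}$.
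\end{abstract}
\maketitle

\section{Introduction}\label{sec1}
Sums of the form $S_N=\sum_{n=1}^NF(\xi_{q_1(n)},\dots,\xi_{q_\ell(n)})$, called nonconventional after \cite{Fu}, are the probabilistic counterpart of multiple ergodic averages. In the basic case $q_i(n)=in$ they count, for instance, the progressions $n,2n,\dots,\ell n$ along which a process visits a given set. For weakly dependent processes the central limit theorem was proved in \cite{Ki} and \cite{KV}, a rate of convergence in \cite{HK} and an almost optimal rate in \cite{Ha1}. Large deviations were studied in \cite{KV1}.

Moderate deviations of $S_N$ were obtained by Hafouta \cite{Ha}. He assumes that the $\phi$-mixing and approximation coefficients are $O(e^{-an^\eta})$, that $F$ grows like a polynomial of degree $\lambda$ and that the $k$-th moment of $\xi_n$ grows like $(k!)^\zeta$. Put $\gamma=1/\eta+\lambda\zeta$, and let $Z_N$ be the centered and normalized sum. By the method of cumulants \cite{SS} he shows that
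\[
\Big|\ln\frac{P(Z_N\ge x)}{1-\Phi(x)}\Big|\le C\,\frac{1+x^3}{N^{1/(4\gamma+2)}},\qquad 0\le x\le cN^{\frac1{4\gamma+2}}.
\]
He also derives the moderate deviation principle at scales $o(N^{1/(4\gamma+2)})$ and a Bernstein type inequality which bounds $P(S_N-\E S_N\ge\ve N)$ by $e^{-c(\ve N)^{1/(1+\gamma)}}$.

The goal of this paper is to give the optimal form of these three results. Under the same assumptions we prove that
\begin{equation}\label{intro}
\Big|\ln\frac{P(Z_N\ge x)}{1-\Phi(x)}\Big|\le C\,\frac{1+x^3}{\sqrt N},\qquad 0\le x\le cN^{\frac1{4\gs-2}},
\end{equation}
where $1\le\gs\le\max(1,\gamma)$ is explicit. The error is the one in Cram\'er's theorem for independent summands (see \cite{Pe}). We obtain the moderate deviation principle at scales $o(N^{1/(4\gs-2)})$ and the Bernstein inequality with the exponent $1/\gs$, and we show by examples that $\gs$ cannot be lowered. If $F$ is bounded and $\xi_n$ is a function of a stationary Markov chain satisfying the Doeblin condition, or a H\"older observable of a mixing subshift of finite type with a Gibbs measure, then $\gamma=\gs=1$. In this case the zone grows from $N^{1/6}$ to $N^{1/2}$ and the error is divided by $N^{1/3}$.

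More was known for ordinary sums, that is, for $\ell=1$. The rate $N^{-1/2}$ for bounded $\phi$-mixing sequences is due to Rio \cite{Rio}, and the moderate deviation principle for them is in \cite{DMPU}. When $\gamma>1$, Bernstein inequalities with the exponent $1/\gamma$ and the corresponding moderate deviation principle were obtained by Merlev\`ede, Peligrad and Rio \cite{MPR}; see also \cite{CDM}. The work closest to (\ref{intro}) is the recent paper of Jirak \cite{Ji} on stationary functionals of independent variables. Suppose that $\E e^{v|\xi_n|^\eta}<\infty$ for some $v>0$ and that the $L^1$ coupling coefficients are $O(e^{-an^\eta})$. Then Theorems 2.6 and 2.7 there give the error $(1+x^3)/\sqrt N$ up to $N^{1/10-\delta}$ when $\eta=1$, and up to $N^{\eta/(20+2\eta)-\delta}$ when $\eta<1$. Our assumptions cover this situation with $\gs=2/\eta$ and give the larger zone $cN^{\eta/(8-2\eta)}$. (The results of \cite{Ji} under polynomial decay are not covered here.) For general $\ell$ and independent $\xi_n$ the summands are locally dependent, and \cite{LZ} and \cite{CZZ} give (\ref{intro}) for $x\le cN^{1/6}$ under exponential moment conditions.

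We do not improve the cumulant bounds of \cite{Ha}. Instead we show that the \emph{conditional} cumulants of a truncated sum have bounded increments in time. This yields an exponential martingale of arbitrarily high accuracy, also for complex values of the parameter. The algebraic fact behind it, that Bell polynomials of conditional cumulants are martingales, appears in \cite{FM}; see also \cite{FGR}. Conjugate measures built from exponential martingales were used in \cite{GH}. The truncation error is estimated under such a measure by a covering argument. A last logarithmic factor is removed by an induction over scales, in the spirit of the inductive proofs of the Berry--Esseen theorem (see \cite{Rio}). Only this last step uses stationarity and the form $q_i(n)=in$. For general indexes our error term keeps a logarithmic factor, which matters only when $x$ is smaller than a power of $\ln N$.

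\section{Preliminaries and main results}\label{sec2}
Let $\xi_n$, $n\ge0$, be integrable $\bbR^\wp$-valued random vectors on $(\Omega,\cF,P)$. Let $\cF_{k,l}\subset\cF$, $-\infty\le k\le l\le\infty$, be $\sigma$-algebras which increase with the interval $[k,l]$. Put
\begin{gather*}
\phi(\cG,\cH)=\sup\{|P(A'|A)-P(A')|:A\in\cG,\ A'\in\cH,\ P(A)>0\},\\
\phi(n)=\sup_k\phi(\cF_{-\infty,k},\cF_{k+n,\infty}),\qquad
\beta_q(r)=\sup_m\|\xi_m-\xi_m^{(r)}\|_q,
\end{gather*}
where $\xi_m^{(r)}=\E[\xi_m|\cF_{m-r,m+r}]$. Let $F:(\bbR^\wp)^\ell\to\bbR$ satisfy, for some $K\ge1$, $\kappa\in(0,1]$ and an integer $\lambda\ge0$,
\begin{equation}\label{F}
\begin{split}
|F(x)|&\le K\Big(1+\sum_i|x_i|^\lambda\Big),\\
|F(x)-F(z)|&\le K\Big(1+\sum_i(|x_i|^\lambda+|z_i|^\lambda)\Big)\sum_i|x_i-z_i|^\kappa .
\end{split}
\end{equation}
Given one-to-one maps $q_1,\dots,q_\ell:\bbN\to\bbN$, set
\[
S_N=\sum_{n=1}^NF(\xi_{q_1(n)},\dots,\xi_{q_\ell(n)}),\quad \bar S_N=S_N-\E S_N,\quad v_N^2=\Var S_N,\quad Z_N=\frac{\bar S_N}{v_N}.
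\]
By the \emph{arithmetic case} we mean the setup of \cite{Ha}: $q_i(n)=in$, all $\xi_n$ have the same law $\mu$, the law $\mu_{m-n}$ of $(\xi_n,\xi_m)$ depends only on $m-n$, and $\int Fd\mu^{\otimes\ell}=0$. No stationarity is assumed otherwise. We work under one of the following two assumptions.

\begin{assumption}\label{A1}
There are $a,\eta,\zeta>0$ and $d\ge1$ such that
\[
\phi(n)+\beta_\kappa^\kappa(n)\le de^{-an^\eta},\qquad n\ge1,
\]
and, if $\lambda>0$, such that $\sup_n\E|\xi_n|^k\le d^k(k!)^\zeta$ for all $k\in\bbN$.
\end{assumption}

\begin{assumption}\label{A2}
Assumption \ref{A1} holds with $\beta_\infty$ in place of $\beta_\kappa$.
\end{assumption}

The two assumptions of \cite{Ha} are the case $\lambda=0$ of the first and the case $\lambda>0$ of the second. Put $\theta=\lambda\zeta$, $\gamma=\theta+1/\eta$ and
\[
\gs=\begin{cases}\max(1,\gamma)&\text{under Assumption \ref{A1}},\\
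\max\big(1,\theta+\min(1,1/\eta)\big)&\text{under Assumption \ref{A2}},\end{cases}
\qquad \Delta_N=N^{\frac1{4\gs-2}}.
\]
Our first result sharpens Theorem 2.3 of \cite{Ha}.

\begin{theorem}\label{Bern}
Under either assumption there is $c>0$, depending only on $\ell$, $K$, $\kappa$, $\lambda$, $a$, $d$, $\eta$ and $\zeta$, such that for all $N\ge1$ and $x>0$,
\[
P(\bar S_N\ge x)\le\exp\big(-c\min(x^2/N,\,x^{1/\gs})\big).
\]
\end{theorem}

Let $\Phi$ be the standard normal distribution function. We say that the moderate deviation principle (MDP) holds at the scale $a_N$ if $Z_N/a_N$ satisfies the large deviation principle with the speed $a_N^2$ and the rate function $x^2/2$ (see \cite{DZ}). Our main result sharpens Theorem 2.6 of \cite{Ha}.

\begin{theorem}\label{Main}
Suppose that either assumption holds and that $\liminf v_N^2/N>0$.

(i) In the arithmetic case there are $c,C>0$ such that for $N\ge C$ and $0\le x\le c\Delta_N$,
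\begin{equation}\label{Cramer}
\Big|\ln\frac{P(\pm Z_N\ge x)}{1-\Phi(x)}\Big|\le C\,\frac{1+x^3}{\sqrt N}.
\end{equation}

(ii) For arbitrary one-to-one $q_i$, the MDP holds at every scale $a_N\to\infty$ with $a_N=o(\Delta_N)$.
\end{theorem}

In the setup of \cite{Ha}, $\E S_N$ is bounded and $v_N^2/N$ has a limit $D^2$. So the condition on $v_N$ is the condition $D^2>0$ imposed there, and $Z_N$ can be replaced in (ii) by $S_N/(D\sqrt N)$. The order of the error in (\ref{Cramer}) cannot be improved even for independent summands. The other exponents are optimal as well.

\begin{theorem}\label{Opt}
Fix $\ell,\lambda,\eta,\zeta$ and one of the two assumptions. There are a stationary process and a function $F$ which satisfy this assumption, belong to the arithmetic case and have $v_N^2\ge N$, such that the MDP fails at the scale $a_N=\Delta_N$, and (\ref{Cramer}) fails at $x=A\Delta_N$ for every large constant $A$. If $\gs>1$ then, moreover,
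\begin{equation}\label{lower}
P(\bar S_N\ge y)\ge\exp(-Cy^{1/\gs})\quad\text{for large $N$ and }\sqrt N\le y\le cN.
\end{equation}
\end{theorem}

Theorem \ref{Main} relies on the following general expansion. Denote by $\Gamma_p$ the $p$-th cumulant and set
\[
I_{N,m}(x)=\max_{0\le s\le2x}\Big(sx-\sum_{p=2}^m\Gamma_p(Z_N)\frac{s^p}{p!}\Big),\qquad\text{so that } I_{N,2}(x)=\frac{x^2}2 .
\]

\begin{theorem}\label{Exp}
Suppose that either assumption holds and that $\liminf v_N^2/N>0$. There is $b\ge1$, and for each $m\ge2$ there are $c_m,C_m>0$, such that for $N\ge C_m$ and $0\le x\le c_m\Delta_N$,
\begin{equation}\label{expansion}
\Big|\ln\frac{P(Z_N\ge x)}{1-\Phi(x)}-\frac{x^2}2+I_{N,m}(x)\Big|\le
C_m\Big(\frac{x^{m+1}}{N^{(m-1)/2}}+\frac{(1+x)\ln^bN}{\sqrt N}\Big).
\end{equation}
\end{theorem}

For large $m$ this determines $P(Z_N\ge x)$ up to a factor $1+o(1)$. It does so in the whole zone when $\gs>1$, and for $x\le N^{1/2-\delta}$ with any fixed $\delta>0$ when $\gs=1$.

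Since $F$ can be replaced by $-F$, we consider only upper tails. The letters $c,C$ denote positive constants which do not depend on $N$, on $x$ or on truncation levels, and which may change from line to line. In Section \ref{sec3} they depend only on the parameters listed in Theorem \ref{Bern} and on their subscripts.

\section{Exponential inequalities via conditional cumulants}\label{sec3}
\subsection{General estimates of conditional cumulants}
The distance between two laws $\nu,\nu'$ will be $\sup_A|\nu(A)-\nu'(A)|$. We use two standard facts.

(F1) If $U$ is a random vector and $\phi(\cG,\sigma\{U\})\le\delta$, then the conditional law of $U$ given $\cG$ is a.s.\ within $\delta$ of the law of $U$. Suppose next that $\phi(\cG\vee\sigma\{U^1,\dots,U^{l-1}\},\sigma\{U^l\})\le\delta$ for $2\le l\le m$. By iteration, the conditional law of $(U^1,\dots,U^m)$ given $\cG$ is within $m\delta$ of the product of the conditional law of $U^1$ and the laws of $U^2,\dots,U^m$.

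(F2) The joint cumulant
\begin{equation}\label{cum}
\Gamma(Y_1,\dots,Y_p)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{I\in\pi}\E\prod_{l\in I}Y_l,
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,p\}$, is multilinear. It vanishes if the variables split into two independent nonempty groups. If $|Y_l|\le H$ and the joint law is moved by $\delta$, then the cumulant changes by at most $2\delta H^p\sum_\pi|\pi|!\le\delta(2H)^pp!$.

Consider now a filtration $\cG_0\subset\dots\subset\cG_J$ with trivial $\cG_0$, and $\cG_j$-measurable random vectors $U_j$, such that for some $r\ge1$ and all $j$,
\begin{equation}\label{mix}
\phi(\cG_j,\sigma\{U_{j+g},\dots,U_J\})\le2de^{-a(g/3)^\eta}\quad\text{whenever }g\ge3r.
\end{equation}
Let $W=\sum_nY_n$ be a finite sum, where $Y_n$ is a function of $(U_j)_{j\in A_n}$ and $|Y_n|\le H$ for some $H\ge1$. Assume that $1\le|A_n|\le\ell$ and that each $j$ lies in at most $\ell$ of the sets $A_n$. Fix $k\ge2$, let $\Gamma_{p,j}$ be the $p$-th cumulant of the conditional law of $W$ given $\cG_j$, and set
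\[
\Lambda_j(z)=\sum_{p=1}^k\Gamma_{p,j}\frac{z^p}{p!},\qquad B=C_0Hk(r+k^{1/\eta})^2 .
\]
Note that $\Lambda_J(z)=zW$ and that $\Lambda:=\Lambda_0$ is not random.

\begin{proposition}\label{Key}
If $C_0=C_0(\ell,a,d,\eta)\ge1$ is large enough then
\begin{equation}\label{incr}
|\Gamma_{p,j}-\Gamma_{p,j-1}|\le p!\,B^p,\qquad 1\le p\le k,\quad 1\le j\le J.
\end{equation}
For complex $|z|\le1/(4B)$ there are $\cG_{j-1}$-measurable variables $\ve_j(z)$, real when $z$ is real, such that $|\ve_j(z)|\le4(2B|z|)^{k+1}$ and
\[
\cM_j(z)=\exp\Big(\Lambda_j(z)-\Lambda(z)-\sum_{l=1}^j\ve_l(z)\Big),\qquad 0\le j\le J,
\]
is a martingale.
\end{proposition}

\begin{proof}
Fix $j$ and expand $\Gamma_{p,j}-\Gamma_{p,j-1}$ by multilinearity into a sum over tuples $(n_1,\dots,n_p)$. Put $A_{n_0}=\{j\}$. The \emph{gap} of a tuple is the least $g\ge0$ for which the graph on $\{0,\dots,p\}$, in which $l$ and $l'$ are joined when $\operatorname{dist}(A_{n_l},A_{n_{l'}})\le g$, is connected. Choosing first a spanning tree and then the $n_l$ along it, we see that at most $(p+1)^{p-1}(\ell^2(2g+1))^p$ tuples have gap $g$.

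Let $\psi(g)$ be the right hand side of (\ref{mix}) if $g\ge3r$, and let $\psi(g)=1$ otherwise. We claim that a tuple with gap $g$ contributes at most $2p\ell\psi(g)(2H)^pp!$. For $g<3r$ this is (F2) with $\delta=1$. For $g\ge3r$ split $\{0,\dots,p\}$ into $I\ni0$ and $I'\ne\emptyset$ so that the corresponding unions of the sets $A_{n_l}$ are at distance at least $g$.

If $I=\{0\}$, then each argument of $Y_{n_1},\dots,Y_{n_p}$ either is $\cG_{j-1}$-measurable or has index at least $j+g$. By (F1) the conditional laws of these variables given $\cG_j$ and given $\cG_{j-1}$ are within $2\psi(g)$, and (F2) applies.

If $I\ne\{0\}$, condition on $\cG_{j'}$ with $j'\in\{j-1,j\}$. The arguments with indexes up to $j'$ become constants. The other indexes form at most $p\ell$ successive runs, which belong alternately to the groups $I\setminus\{0\}$ and $I'$ and are at least $g$ apart. By (F1) the conditional law is within $p\ell\psi(g)$ of a law under which the two groups are independent. By (F2) each of the two conditional cumulants is at most $p\ell\psi(g)(2H)^pp!$ in absolute value. This proves the claim. Since $\sum_g(2g+1)^p\psi(g)\le C^p(r+p^{1/\eta})^{p+1}$, we get (\ref{incr}).

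Next, consider the entire function $e_j(z)=\E[\exp(\Lambda_j(z)-\Lambda_{j-1}(z))|\cG_{j-1}]$. By the definition of cumulants, $\exp\Lambda_j(z)$ and $\E[e^{zW}|\cG_j]$ have the same Taylor coefficients up to order $k$. These coefficients are martingales in $j$, so $e_j-1$ has a zero of order at least $k+1$ at the origin. For $|z|\le1/(2B)$, (\ref{incr}) gives $|\Lambda_j(z)-\Lambda_{j-1}(z)|\le2B|z|\le1$, whence $|e_j(z)-1|\le2$. By the Schwarz lemma $|e_j(z)-1|\le2(2B|z|)^{k+1}$, which is at most $1/4$ when $|z|\le1/(4B)$. We take $\ve_j=\ln e_j$.
\end{proof}

Put $\ve(z)=4J(2B|z|)^{k+1}$. Since $e^{\Lambda_j(z)}=\E[\exp(zW-\sum_{l>j}\ve_l(z))|\cG_j]$, for real $t$ and complex $z$ of modulus at most $1/(4B)$ we have
\begin{gather}
|\ln\E e^{tW}-\Lambda(t)|\le\ve(t),\label{real}\\
\big|\E[e^{zW}|\cG_j]-e^{\Lambda_j(z)}\big|\le(e^{\ve(z)}-1)\,\E[e^{W\operatorname{Re}z}|\cG_j].\label{complex}
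\end{gather}
Summing (\ref{incr}) we also obtain
\begin{equation}\label{size}
|\Gamma_{p,j}|\le Jp!\,B^p,\qquad 2\le p\le k.
\end{equation}

\subsection{Truncation}
In the rest of this section $F$ may depend on $n$, provided that (\ref{F}) holds with the same constants. We may assume that $q_i(n)\le J:=\ell N$ for $n\le N$. Indeed, take a strictly increasing sequence of integers $(t_m)_{m\in\bbZ}$ such that $t_1,\dots,t_J$ are positive and include all these indexes. Replace $\xi_m$, $\xi_m^{(r)}$ and $\cF_{k,l}$ by $\xi_{t_m}$, $\xi_{t_m}^{(r)}$ and $\cF_{t_k,t_l}$. This does not increase $\phi$, and $\xi_m^{(r)}$ stays $\cF_{m-r,m+r}$-measurable. In the arithmetic case no such change is made.

A \emph{level} is a number $u\in\{1,2,4,\dots\}$. Put $r_u=\lceil u^{1/\eta}\rceil$. If $\lambda=0$ let $\xi_{m,u}=\xi_m^{(r_u)}$. If $\lambda>0$ let $\xi_{m,u}$ be the nearest point to $\xi_m^{(r_u)}$ in the ball $\{|x|\le u^\zeta\}$. In the latter case $P(|\xi_m|>y)\le C\exp(-cy^{1/\zeta})$ by the moment condition, and
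\begin{equation}\label{proj}
|\xi_m-\xi_{m,u}|\le|\xi_m|\one_{\{|\xi_m|>u^\zeta\}}+|\xi_m-\xi_m^{(r_u)}|.
\end{equation}
So in both cases $\E|\xi_m-\xi_{m,u}|^\kappa\le Ce^{-2a'u}$ for some $0<a'\le a$, and $\xi_{m,u}\to\xi_m$ a.s. Let $X_n$ be the $n$-th summand of $S_N$, and let $X_{n,u}$ and $S_{N,u}$ be obtained by writing $\xi_{m,u}$ for every $\xi_m$. By (\ref{F}), $|X_n-X_{n,u}|$ is at most $\min(1,\sum_i|\xi_{q_i(n)}-\xi_{q_i(n),u}|^\kappa)$ times a variable whose moments are bounded uniformly in $n$ and $u$. Hence for every $p\ge1$,
\begin{equation}\label{approx}
|X_{n,u}|\le Cu^\theta,\qquad \|X_n\|_p\le C_p,\qquad \|X_n-X_{n,u}\|_p\le C_pe^{-c_pu}.
\end{equation}

\begin{lemma}\label{Cum}
For every $p\ge1$ and every level $w$,
\[
|\Gamma_p(S_N)|+|\Gamma_p(S_{N,w})|\le C_pN,\qquad|\Gamma_p(S_N)-\Gamma_p(S_{N,w})|\le C_pNe^{-c_pw}.
\]
\end{lemma}

\begin{proof}
Let $A_n=\{q_1(n),\dots,q_\ell(n)\}$ and define the gap of a tuple as before, but without the vertex $0$. At most $C_pN(g+1)^{p-1}$ tuples have gap $g$. For $g\ge3$ let $u$ be the largest level with $3r_u\le g$. By (\ref{approx}), passing to the level $\min(u,w)$ changes $\Gamma(X_{n_1,w},\dots,X_{n_p,w})$ by at most $C_pe^{-c_pu}$. By (F1) and (F2) the new cumulant is $O(u^{\theta p}e^{-cg^\eta})$. So the original one is at most $C_pe^{-c_pg^\eta}$ in absolute value, and letting $w\to\infty$ we get the same bound for $\Gamma(X_{n_1},\dots,X_{n_p})$. The difference of the two is also at most $C_pe^{-c_pw}$, and hence at most a multiple of the geometric mean of these bounds. It remains to sum over the tuples.
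\end{proof}

From now on $W=S_{N,w}-\E S_{N,w}$ for a level $w$. Proposition \ref{Key} applies to it with $U_j=\xi_{j,w}$, $\cG_j=\cF_{-\infty,j+r_w}$ for $j\ge1$, $r=r_w$ and $H=Cw^\theta$. Thus
\[
r_w\le B\le C(wk)^C .
\]
For $0\le t\le1/(4B)$ let $Q_t$ be the probability measure with the density $\cM_J(t)$.

To compare $\bar S_N$ with $W$ consider the events
\[
\cB_{m,u}=\{|\xi_{m,2u}-\xi_{m,u}|^\kappa>2de^{-a'u}\}\in\cF_{m-r_{2u},m+r_{2u}}.
\]
By the Markov inequality $P(\cB_{m,u})\le Ce^{-a'u}$. Let $\nu_m$ be the largest level $u$ for which $\cB_{m,u}$ occurs, and $\nu_m=0$ if there is none. The event $\Omega_h=\{\max_{1\le m\le J}\nu_m\le h\}$ satisfies
\begin{equation}\label{Omega}
P(\Omega_h^c)\le CNe^{-ch}.
\end{equation}
Fix $n$ and let $\nu=\max_i\nu_{q_i(n)}$. For levels $u>\nu$ we have $|X_{n,2u}-X_{n,u}|\le Cu^\theta e^{-a'u}$. So $|X_n-X_{n,w}|\le Ce^{-cw}$ if $\nu<w$. If $\nu\ge w$ then $|X_n-X_{n,w}|\le C+|X_{n,2\nu}|+|X_{n,w}|\le C\nu^\theta$. Therefore, for a suitable constant $C_1$,
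\begin{equation}\label{path}
|\bar S_N-W|\le CNe^{-cw}+R,\qquad R=C_1\sum_{m=1}^J\nu_m^\theta\,\one_{\{\nu_m\ge w\}}.
\end{equation}
The next lemma is where the exponent $\gs$ comes from.

\begin{lemma}\label{Bad}
There is $c_*\in(0,1)$ with the following property. Let $t\ge0$ and $h\ge1$ satisfy $th^{\gs-1}\le c_*$; when $\gs=1$ we allow $h=\infty$. Let either $Q=P$, or $Q=Q_t$ and $t\le(16B)^{-2}$. Then
\[
\E_Q\big[e^{tR}\one_{\{R>0\}\cap\Omega_h}\big]\le\exp(CNe^{-cw})-1.
\]
\end{lemma}

\begin{proof}
Let $\varrho_m$ be the density of $Q$ on $\cF_{-\infty,m}$. If $Q=Q_t$ then $\varrho_m=\cM_{\min(m-r_w,J)}$ for $m>r_w$, and $\varrho_m=\E[\cM_1|\cF_{-\infty,m}]$ otherwise. As $|\ln(\cM_j/\cM_{j-1})|\le4Bt$, we get $|\varrho_m/\varrho_{m-1}-1|\le16Bt\le\sqrt t$. Put $t'=t$ in this case and $t'=0$ if $Q=P$. Then $t'r_w\le1$ and $\E[(\varrho_m/\varrho_{m-1})^2|\cF_{-\infty,m-1}]\le e^{t'}$. By the Cauchy--Schwarz inequality,
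\begin{equation}\label{Qmix}
Q(A|\cF_{-\infty,m})\le e^{t'(m'-m)/2}\big(P(A)+\phi(g)\big)^{1/2},\qquad A\in\cF_{m+g,m'}.
\end{equation}

\emph{The case $\gs\ge\gamma$.} For levels $u\le h$ we have $tu^\gamma\le c_*u$ and $r_{2u}\le Cu^\gamma$. If $c_*$ is small then (\ref{Qmix}) gives
\begin{equation}\label{QB}
Q(\cB_{m,u}|\cF_{-\infty,m-2r_{2u}})\le Ce^{-2c_1u},
\end{equation}
with $c_1>0$ independent of $c_*$. Attach to a pair $(m,u)$ the interval $[m-2r_{2u},m+2r_{2u}]$. As in Vitali's covering lemma, go through the pairs $(m,\nu_m)$ with $\nu_m\ge w$ in order of decreasing $\nu_m$, and keep a pair if its interval misses those of the pairs already kept. Every $m'$ with $\nu_{m'}\ge w$ is within $4r_{2\nu_m}$ of a kept $m$ with $\nu_m\ge\nu_{m'}$. Hence, on $\Omega_h$ and for small $c_*$,
\[
tR\le Ct\sum_{m\text{ kept}}\nu_m^\gamma\le c_1\sum_{m\text{ kept}}\nu_m .
\]
So $e^{tR}\one_{\{R>0\}\cap\Omega_h}$ is at most the sum of the products $\prod e^{c_1u}\one_{\cB_{m,u}}$ over all nonempty families of pairs with $w\le u\le h$ and disjoint intervals. Applying (\ref{QB}) to such a product from right to left, we bound the expectation of the sum by
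\[
\prod_{m=1}^J\prod_{u\ge w}(1+Ce^{-c_1u})-1\le\exp(CNe^{-cw})-1.
\]

\emph{The case $\gs<\gamma$.} Now Assumption \ref{A2} holds and $\gs=1+\theta$. If $\lambda=0$ then all $\cB_{m,u}$ are null and $R=0$. If $\lambda>0$ then by (\ref{proj}) the event $\cB_{m,u}$ forces $|\xi_m|>u^\zeta$. Therefore $\{\nu_m\ge w\}$ is contained in
\[
\cB_m=\{|\xi_m^{(1)}|>w^\zeta-d^{1/\kappa}\}\in\cF_{m-1,m+1},\qquad P(\cB_m)\le Ce^{-cw}.
\]
Use (\ref{Qmix}) with the gap $\min(g-2,r_w)$, and then the tower property. This gives $Q(\cB_m)\le p_w$ and $Q(\cB_{m+g}|\cF_{-\infty,m+1})\le p_w+b_g$ for $g\ge1$, where $p_w=Ce^{-cw}$ and $b_g=Ce^{-cg^\eta}$ (for $g\le2$ the bound is trivial). Fix $\delta\in(0,1)$ with $\delta\sum_gb_g\le1/2$ and let $\cN=\sum_{m=1}^J\one_{\cB_m}$. Then
\[
\E_Q(1+\delta)^{\cN}-1\le\sum_{l\ge1}\ \sum_{m_1<\dots<m_l}\delta^lp_w\prod_{i=2}^l(p_w+b_{m_i-m_{i-1}})\le(1+2\delta p_w)^J-1.
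\]
For the last inequality, expand the product and cut $m_1,\dots,m_l$ into chains, starting a new chain at each factor $p_w$. The chains with a given first point have total weight at most $2\delta p_w$. Finally, on $\Omega_h$ we have $tR\le C_1c_*\cN\le\cN\ln(1+\delta)$ for small $c_*$, and $(1+\delta)^\cN\le\frac2\delta((1+\delta)^\cN-1)$ when $\cN\ge1$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{Bern}}
By Lemma \ref{Cum} and Cantelli's inequality, $P(\bar S_N\ge x)\le(1+cx^2/N)^{-1}$. This proves the theorem when $x/\sqrt N$ is at most any given constant. So it is enough to prove the bound for $x\ge\sqrt N$ with an additional constant factor.

Set $h=x^{1/\gs}$ and $t=\delta\min(x/N,h/x)$ with a small constant $\delta$. Then $t\le th^{\gs-1}\le\delta$ and $Nt\le\delta x$. Take $k=2$, and let $w$ be the least level above $A\ln(1/t)$. Here $A$ is so large that the factors $Ce^{-cw}$ in (\ref{path}) and Lemma \ref{Bad} are at most $t^2$. Since $B\le C\ln^C(1/t)$, (\ref{real}) and Lemma \ref{Cum} give $\ln\E e^{tW}\le CNt^2$ for small $\delta$. By (\ref{Omega}), (\ref{path}) and Lemma \ref{Bad} with $Q=P$,
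\begin{align*}
P(\bar S_N\ge x)&\le P(W\ge x/3)+P(\{R\ge x/3\}\cap\Omega_h)+P(\Omega_h^c)\\
&\le2e^{-tx/3+CNt^2}+CNe^{-ch}.
\end{align*}
The first term is at most $2e^{-tx/6}$ for small $\delta$. The second is at most $Ce^{-ch/2}$ because $N\le h^{2\gs}$. \qed

\section{Cram\'er expansions -- proof of Theorems \ref{Exp} and \ref{Main} (ii)}\label{sec4}
In this section and the next one $N$ is large, and $cN\le v_N^2\le CN$.

\subsection{The conjugate distribution}\label{sec4.1}
Take $k=\lceil\ln^2N\rceil$ and any level $w\ge\ln^2N$ for which $B\le N^{1/100}$. Put $\rho=B^{-4}$, which tends to $0$. For $|z|\le\rho$ we have $\ve(z)\le N^{-10}$. Using Lemma \ref{Cum} for $p\le3$ and (\ref{size}) for $p\ge4$, we also get
\begin{equation}\label{deriv}
|\Lambda'''(z)|\le CN,\qquad\Lambda''(z)=v_N^2\big(1+O(|z|+N^{-1})\big),\qquad|z|\le\rho.
\end{equation}
Let $0\le x\le c\min(\rho\sqrt N,\Delta_N)$ with a small $c$, and put $y=xv_N$. Since $\Lambda'(0)=0$, there is a unique $t\in[0,2x/v_N]\subset[0,\rho/2]$ with $\Lambda'(t)=y$. Let $P_t$ be the measure with the density $e^{tW}/\E e^{tW}$, and $\E_t$ its expectation. Let $\Phi_t$ be the normal distribution function with mean $y$ and variance $\Lambda''(t)$, and set
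\[
\cK=N^{-1/2}+\sup_{y'}|P_t(W\le y')-\Phi_t(y')|.
\]

\begin{lemma}\label{Conj}
We have $\cK\le C/(\rho\sqrt N)$, and the left hand side of (\ref{expansion}) is at most $C_m(x^{m+1}N^{(1-m)/2}+(1+x)\cK)$.
\end{lemma}

\begin{proof}
Let $f(s)=\E_te^{is(W-y)}$. For $|s|\le\rho/2$, (\ref{complex}) with $j=0$ gives
\[
f(s)=\exp(\Lambda(t+is)-\Lambda(t)-isy)+O(N^{-10}).
\]
By (\ref{deriv}), $|f(s)-e^{-s^2\Lambda''(t)/2}|\le CN|s|^3e^{-cNs^2}+CN^{-10}$. The same difference is also $O(N^2|s|)$, since $|W|\le NB$. Hence
\begin{equation}\label{Esseen}
\int_{|s|\le\rho/2}\big|f(s)-e^{-s^2\Lambda''(t)/2}\big|\frac{ds}{|s|}\le CN^{-1/2},
\end{equation}
and Esseen's smoothing inequality (see \cite{Pe}) gives the bound on $\cK$.

Put $I=ty-\Lambda(t)\le2x^2$ and $\Psi(x)=e^{x^2/2}(1-\Phi(x))$. Recall that $\Psi(x)\ge c/(1+x)$ and $|\Psi'(x)|\le C/(1+x)^2$ for $x\ge0$. We have
\[
P(W\ge y\pm1)=(1+O(N^{-10}))\,e^{-I}\,\E_t\big[e^{-t(W-y)}\one_{\{W\ge y\pm1\}}\big].
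\]
The integrand, as a function of $W$, has total variation at most $2e$. So replacing the law of $W$ by $\Phi_t$, and then $y\pm1$ by $y$, changes the expectation by $O(\cK)$ and turns it into $\Psi(t\sqrt{\Lambda''(t)})$. By (\ref{deriv}), $t\sqrt{\Lambda''(t)}=x(1+O(t+N^{-1}))$. Thus
\begin{equation}\label{tailW}
P(W\ge y\pm1)=e^{-I}\big(\Psi(x)+O(\cK)\big).
\end{equation}

Take $h=A(x^2+\ln N)$, with a constant $A$ so large that $P(\Omega_h^c)\le e^{-I}/N$. Since $x\le c\Delta_N$ and $\Delta_N^{2\gs-1}=\sqrt N$, we have $th^{\gs-1}\le c_*$ when $c$ is small. Also $e^{tW}\le2e^{\Lambda(t)}\cM_J(t)$. So Lemma \ref{Bad} gives
\[
P(R>0,\ W+R\ge y-1)\le P(\Omega_h^c)+Ce^{-I}\E_{Q_t}\big[e^{tR}\one_{\{R>0\}\cap\Omega_h}\big]\le Ce^{-I}/N .
\]
By (\ref{path}), $|\bar S_N-W|\le1+R$. Hence, up to the last probability, $P(\bar S_N\ge y)$ lies between $P(W\ge y+1)$ and $P(W\ge y-1)$, and it too satisfies (\ref{tailW}). As $(1+x)\cK$ is small, we can take logarithms and obtain
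\[
\ln\frac{P(Z_N\ge x)}{1-\Phi(x)}=\frac{x^2}2-I+O((1+x)\cK).
\]

By convexity, $I$ is the maximum of $sy-\Lambda(s)$ over $0\le s\le2x/v_N$. On this interval $B^2s\le1$. Using Lemma \ref{Cum} for $p\le2m+1$ and (\ref{size}) for larger $p$, we find that
\[
\Big|\Lambda(s)-\sum_{p=2}^m\Gamma_p(S_N)\frac{s^p}{p!}\Big|\le C_m\big(N^{-1}+Ns^{m+1}+N(Bs)^{2m+2}\big)\le C_m(N^{-1}+Ns^{m+1}).
\]
So $|I-I_{N,m}(x)|\le C_m(N^{-1}+x^{m+1}N^{(1-m)/2})$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{Exp}}
Let $w$ be the least level above $\ln^2N$. Then $B^4\le\ln^bN$ for some $b\ge1$, and Lemma \ref{Conj} proves (\ref{expansion}) for $x\le c\min(\sqrt N/\ln^bN,\Delta_N)$. This is the whole zone if $\gs>1$.

It remains to treat $\gs=1$ and $\tau:=x/v_N\in[N^{-1/(2m)},c]$ with a small $c$. Constants may now depend on $m$. Take $k=2m$, and let $w$ be the least level above $A\ln(1/\tau)$. Here $A$ is so large that the factors $Ce^{-cw}$ in (\ref{path}), in Lemma \ref{Bad} and in Lemma \ref{Cum} with $p\le2m$ are at most $\tau^{2m}$. Let $0\le t\le2\tau$. Since $B\le C\ln^C(1/\tau)$, we have $\ve(t)\le N\tau^{2m}$ and $t\le(16B)^{-2}$. Lemma \ref{Bad} with $h=\infty$ gives $\E_{Q_t}e^{tR}\le\exp(N\tau^{2m})$, and then $\E_{Q_t}e^{-tR}\ge\exp(-N\tau^{2m})$ by Jensen's inequality. Together with (\ref{path}) this yields
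\begin{equation}\label{Laplace}
\ln\E e^{t\bar S_N}=\Lambda(t)+O(N\tau^{2m}),\qquad0\le t\le2\tau.
\end{equation}
Put $y=xv_N=\tau v_N^2$ and $I=\max_{0\le t\le2\tau}(ty-\Lambda(t))$. By Lemma \ref{Cum}, $\Lambda''=v_N^2(1+O(\tau))$ on $[0,2\tau]$ and $I=I_{N,m}(x)+O(N\tau^{m+1})$. The exponential Chebyshev inequality gives $\ln P(\bar S_N\ge y)\le-I+CN\tau^{2m}$.

For the lower bound put $\delta=\tau^m$, so that $N\delta^2\ge1$. Define $t$ by $\Lambda'(t)=y+A'N\delta$ with a large constant $A'$. Then $t\pm\delta\in[0,2\tau]$ if $\tau$ is small enough. Tilt $P$ by $e^{t\bar S_N}$ and apply (\ref{Laplace}) at $t$ and $t\pm\delta$. The tilted probability that $|\bar S_N-\Lambda'(t)|>A'N\delta$ is then at most $2\exp(-(A'-C)N\delta^2)\le1/2$. Hence
\[
P(\bar S_N\ge y)\ge\tfrac12\exp\big(\Lambda(t)-t(y+2A'N\delta)-CN\tau^{2m}\big)\ge\exp(-I-CN\tau^{m+1}).
\]
Since $\ln(1-\Phi(x))=-x^2/2+O(\ln N)$ and $N\tau^{m+1}\ge N^{1/4}$, (\ref{expansion}) follows. \qed

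\subsection{Proof of Theorem \ref{Main} (ii)}
By Theorem \ref{Exp} with $m=2$, we have $a_N^{-2}\ln P(\pm Z_N\ge sa_N)\to-s^2/2$ for every $s>0$. This gives the upper bound for closed sets. As the limit is strictly decreasing in $s$, subtracting two tails gives the lower bound for intervals, and hence for open sets. \qed

\section{Removing the logarithm -- proof of Theorem \ref{Main} (i)}\label{sec5}
For $x\ge\ln^bN$ the estimate (\ref{Cramer}) is contained in Theorem \ref{Exp} with $m=2$. So let $0\le x\le\ln^bN$. By Lemma \ref{Conj} it is enough to find a level $w$, admissible in Section \ref{sec4.1}, for which
\begin{equation}\label{goal}
\cK\le CN^{-1/2}.
\end{equation}
The estimate (\ref{Esseen}) controls only small frequencies. We will handle a larger frequency $1/L$ by applying Proposition \ref{Key} to the last $L^3$ summands. Constants may now depend on the process and on $F$. A number, or an event, is called \emph{negligible} if it, or its probability, is $O(\exp(-N^c))$. We write $\langle z\rangle_A$ for the nearest point to $z$ in $[-A,A]$. In this section $y$ denotes an arbitrary real number.

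\subsection{A smoothing lemma}
Fix a Schwartz function $\psi$ whose Fourier transform $\hat\psi$ is real and even, equals $1$ on $[-1/2,1/2]$ and vanishes outside $[-1,1]$. Put $\Theta(y)=\int_{-\infty}^y\psi$. Fix also a Schwartz function $\varphi\ge0$ such that $\varphi\ge1$ on $[-2,2]$ and $\hat\varphi$ vanishes outside $[-1/2,1/2]$. The letter $L$ will run over powers of $2$.

\begin{lemma}\label{Smooth}
Let $L_*\le L_0$ be powers of $2$ which exceed a sufficiently large absolute constant, and let $Y_L$, $L_*\le L\le L_0$, be random variables. Suppose that for each $L_*\le L<L_0$ there are a $\sigma$-algebra $\cA_L$ and an $\cA_L$-measurable $T_L$ such that, a.s.,
\begin{itemize}
\item[(a)] $|Y_L-T_L|\le L^4$ and $|Y_{2L}-T_L|\le L^4$;
\item[(b)] $P(|Y_{2L}-Y_L|>1/L\,|\,\cA_L)\le L^{-5}$;
\item[(c)] $|\E[e^{isY_L}|\cA_L]|\le L^{-5}$ for $1/(4L)\le|s|\le1/L$.
\end{itemize}
Then $Y=Y_{L_0}$ satisfies, with an absolute constant $C$,
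\[
\sup_y\Big|P(Y\le y)-\E\Theta\Big(\frac{y-Y}{L_0}\Big)\Big|\le C\frac{L_*}{L_0}\sup_yP(|Y-y|\le L_0).
\]
\end{lemma}

\begin{proof}
Put $f_L(y)=\E\Theta((y-Y_L)/L)$, $\omega_L=L^{-1}\sup_yP(|Y_L-y|\le L)$ and $\omega=\max_L\omega_L$. By (a), $P(|T_L-y|\le A)\le CA\omega$ for $A\ge L^4$. We first estimate $f_L(y)-f_{2L}(y)$.

On the event $|T_L-y|>2L^4$ both integrands are within $CL^2|T_L-y|^{-2}$ of the same number, $0$ or $1$. So this event contributes at most $C\omega L^{-2}$. The complementary event belongs to $\cA_L$ and has probability at most $CL^4\omega$. On it we write the difference of the integrands as
\[
\Theta_1\Big(\frac{y-Y_L}L\Big)+\Big[\Theta\Big(\frac{y-Y_L}{2L}\Big)-\Theta\Big(\frac{y-Y_{2L}}{2L}\Big)\Big],\qquad\Theta_1(y)=\Theta(y)-\Theta(y/2).
\]
The Fourier transform of $\Theta_1$ is smooth and supported in $1/4\le|s|\le1$. So by (c) the first term contributes at most $C\omega/L$. By (b) the same is true of the bracket on the event $|Y_{2L}-Y_L|>1/L$. Off this event the bracket is at most $CL^{-2}(1+|y-Y_L|/L)^{-2}$, whose expectation is at most $C\omega/L$. Summing over the scales we get
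\begin{equation}\label{tele}
\|f_L-f_{L_0}\|_\infty\le C\omega/L.
\end{equation}

Since $\varphi*\psi=\varphi$ and $\|f_{L_0}'\|_\infty\le C\omega_{L_0}$, an integration by parts and (\ref{tele}) give
\[
P(|Y_L-y|\le L)\le\int\varphi\Big(\frac{y-y'}L\Big)f_L'(y')\,dy'\le CL\omega_{L_0}+C\omega/L.
\]
Thus $\omega\le C\omega_{L_0}+C\omega L_*^{-2}$, and $\omega\le C\omega_{L_0}$ because $L_*$ is large.

Finally, the event $\{Y_{2L}\le y,\ Y_L>y+1/L\}$ forces $|T_L-y|\le L^4$, so by (b) its probability is at most $C\omega/L$. The same holds with $Y_L$ and $Y_{2L}$ interchanged. Summing over $L$, we see that $P(Y\le y)$ lies between $P(Y_{L_*}\le y-1)-C\omega$ and $P(Y_{L_*}\le y+1)+C\omega$. Both bounds are within $CL_*\omega$ of $f_{L_*}(y)$, and (\ref{tele}) completes the proof.
\end{proof}

\subsection{The degenerate part of $F$}
Condition (c) requires the last summands to fluctuate given the past, and this fails for components of $F$ which are coboundaries. We first separate these components. Following \cite{KV}, write $F=F_1+\dots+F_\ell$, where
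\[
F_j(x_1,\dots,x_j)=\int F\,d\mu(x_{j+1})\cdots d\mu(x_\ell)-\int F\,d\mu(x_j)\cdots d\mu(x_\ell).
\]
Each $F_j$ satisfies (\ref{F}) with another $K$ and has mean zero in $x_j$. For a function $G$ we write $G[n]=G(\xi_n,\dots,\xi_{\ell n})$ and $G[n,u]=G(\xi_{n,u},\dots,\xi_{\ell n,u})$. Put
\[
c_j(h)=\int F_j(x)F_j(x')\prod_{l=1}^jd\mu_{lh}(x_l,x_l'),\qquad D_j^2=\sum_{h\in\bbZ}c_j(h).
\]
This is the covariance sequence of $F_j$ evaluated along $j$ independent copies of the process. By (\ref{approx}) and (F1), $|c_j(h)|\le Ce^{-c|h|^\eta}$. So the series converges, and its sum is nonnegative.

Fix $\delta>0$. If $n,n'\ge\delta N$ and $|n-n'|\le\min(n,n')/(2\ell)$, then the pairs $\{ln,ln'\}$, $l=1,\dots,\ell$, follow each other at distances at least $\delta N/2$. So (\ref{approx}), at a level of order $N^{\eta/2}$, and (F1) show that
\begin{equation}\label{cov}
\E F_j[n]F_j[n']-c_j(n-n')\quad\text{is negligible.}
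\end{equation}
Suppose that $D_j=0$. Then for finitely supported $\chi:\bbZ\to\bbR$,
\[
\sum_{n,n'}c_j(n-n')\chi(n)\chi(n')=-\frac12\sum_{n,n'}c_j(n-n')(\chi(n)-\chi(n'))^2 .
\]
Let $M$ be the power of $2$ in $[N^{0.9},2N^{0.9})$. If $|\chi|\le1$ and $\chi$ is supported in a subinterval of $[\delta N,2N]$ of length $2M$, it follows that, up to a negligible error,
\begin{equation}\label{cob}
\E\Big(\sum_n\chi(n)F_j[n]\Big)^2\le C\sum_n(\chi(n+1)-\chi(n))^2 .
\end{equation}

Not all $D_j$ vanish. Otherwise we could apply (\ref{cob}) to the indicators of $O(N^{0.1})$ intervals partitioning $[\delta N,N]$, and Lemma \ref{Cum} to the first $\delta N$ summands, and get $\limsup v_N^2/N\le C\delta$ for every $\delta$. Let $\ell'$ be the largest $j$ with $D_j^2>0$, and put
\[
F^*=F_1+\dots+F_{\ell'},\qquad G=F-F^*.
\]
Then (\ref{cob}) holds for $G$. Define $\chi_l(n)=(1-|n-N+lM|/M)_+$ for $0\le l\le l_0$, where $l_0$ is the least integer with $N-l_0M\le N/(4\ell)$. From now on $\chi=\sum_l\chi_l$. This function equals $1$ on $[N/(4\ell),N]$, and it equals $\chi_0$ to the right of $N$.

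\begin{lemma}\label{Mom}
The sum $\hat S=\sum_{n>N}\chi_0(n)G[n]$ satisfies $\|\hat S\|_q\le C_q$ for every integer $q\ge2$.
\end{lemma}

\begin{proof}
Put $\hat S^m=\sum_{h\ge1}(1-h/m)_+G[N+h]$, so that $\hat S^1=0$ and $\hat S^M=\hat S$. For $m\le M/2$, (\ref{cob}) gives $\|\hat S^{2m}-\hat S^m\|_2\le Cm^{-1/2}$. Let $X$ be this difference, centered, and put $\mathfrak m_j=\E|X|^j$ and $p=4q$. By H\"older's inequality,
\begin{equation}\label{interp}
\mathfrak m_j\le\mathfrak m_2^{(p-j)/(p-2)}\mathfrak m_p^{(j-2)/(p-2)},\qquad2\le j\le p.
\end{equation}
Lemma \ref{Cum} gives $|\Gamma_p(X)|\le C_pm$. In (\ref{cum}) the partitions with a singleton contribute nothing, so (\ref{interp}) yields $\mathfrak m_p\le C_pm+C_p(1+\mathfrak m_p)^{(p-4)/(p-2)}$. Hence $\mathfrak m_p\le C_pm$, and (\ref{interp}) with $j=q$ gives $\mathfrak m_q\le C_qm^{-1/2}$. Thus $\|\hat S^{2m}-\hat S^m\|_q\le C_qm^{-1/(2q)}$, and we sum over $m=1,2,4,\dots,M/2$.
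\end{proof}

\subsection{Approximation at all scales}\label{sec5.3}
Fix a power of two $L_0\in[N^{1/400},N^{1/200}]$. Put $\alpha=1/(20(1+\theta+2/\eta))$, let $u_L$ be the largest level not exceeding $L^\alpha$, and choose
\[
w=u_{L_0}.
\]
We consider only scales $L_1\le L\le L_0$, where $L_1$ is a large constant power of $2$. If $H\le CL^{\alpha(1+\theta)}$, $r\le r_{u_L}+\ell$ and $k\le\ln^3L$, then in Proposition \ref{Key} we have
\begin{equation}\label{BL}
\max(H,r)\le B\le L^{1/10}.
\end{equation}
In particular $w$ is admissible in Section \ref{sec4.1}, and $\rho\ge2/L_0$ there.

Set $u_L(n)=u_{L'}$, where $L'$ is the largest scale in $[L,L_0]$ with $L'^3\le|N-n|$, and $L'=L$ if there is none. For $L<L_0$ we have $u_L(n)=u_{2L}(n)$ unless $|N-n|<8L^3$. Also $r_{u_L(n)}\le\max(L,|N-n|^{1/3})$. Define
\begin{gather*}
\hat S_L=\sum_{n>N}\chi_0(n)G[n,u_L(n)],\qquad \cE_l=\sum_n\chi_l(n)G[n,w],\qquad\cE=\sum_{l=0}^{l_0}\cE_l,\\
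Y_L=\sum_{n=1}^N(1-\chi(n))G[n,w]+\sum_{n=1}^NF^*[n,u_L(n)]-\langle\hat S_L\rangle_{L^\alpha}-\E S_{N,w}.
\end{gather*}
By (\ref{approx}),
\begin{equation}\label{hatS}
\|\hat S_L-\hat S\|_q\le C_q\exp(-c_qL^\alpha),
\end{equation}
and $Y=Y_{L_0}$ satisfies
\begin{equation}\label{WY}
W-Y=\cE-\big(\hat S_{L_0}-\langle\hat S_{L_0}\rangle_{L_0^\alpha}\big).
\end{equation}

For $1\le m\le m_0:=\lfloor N/(4\ell)\rfloor$ put $\cH_m=\cF_{-\infty,\ell'(N-m)+\lfloor m^{1/3}\rfloor}$. These $\sigma$-algebras decrease with $m$. If $m\ge L^3$, then the first sum in $Y_L$ and the terms of the second sum with $n\le N-m$ are $\cH_m$-measurable. Let $\bV$ be the vector of all $\xi_{ln,u}$ with $l<\ell'$, $|n-N|\le M$ and $u\le w$ (it is empty if $\ell'=1$). It is measurable with respect to every $\cH_m$.

\begin{lemma}\label{Variance}
Let $(m,u)$ be either $(L^3,u_L)$ or $(m_0,w)$, and let $\Sigma=\sum_{N-m<n\le N}F^*[n,u]$. Then $\Var(\Sigma|\cH_m)\ge D_{\ell'}^2m/4$ outside an event of probability at most $Ce^{-\sqrt m}$. In the first case this event is determined by $\bV$.
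\end{lemma}

\begin{proof}
Let $\Sigma'$ be the sum of $F_{\ell'}[n,u]$ over $N-m+3m^{1/3}<n\le N$. By (\ref{BL}), $\Sigma-\Sigma'$ differs from an $\cH_m$-measurable variable by $O(m^{1/3+1/30})=o(\sqrt m)$. So it is enough to treat $\Sigma'$. Let $\cG\subset\cH_m$ be generated by the $\xi_{ln,u}$ with $l<\ell'$ and $N-m<n\le N$. The other arguments of $\Sigma'$ are separated from $\cH_m$ by a gap of at least $m^{1/3}$. By (F1), $\Var(\Sigma'|\cH_m)=\Var(\Sigma'|\cG)+o(1)$ uniformly as $m\to\infty$. Since $F_{\ell'}$ has mean zero in its last variable, we also have
\[
|\E[\Sigma'|\cG]|\le Cmu^\theta\big(e^{-cu}+e^{-cm^{\eta/3}}\big)\le1 .
\]

Apply Proposition \ref{Key} to $\Sigma'$, with $k=2$ and the natural filtration of the vectors $\xi_{ln,u}$, $l\le\ell'$, $N-m<n\le N$, ordered by their indexes. Then $\cG=\cG_{j_0}$ for $j_0=(\ell'-1)m$, and $|\Gamma_{1,j}|\le1$ for $j\le j_0$. So up to the time $j_0$ the martingale $\E[\Sigma'^2|\cG_j]=\Gamma_{2,j}+\Gamma_{1,j}^2$ has increments bounded by $3B^2\le3m^{1/15}$. By (\ref{approx}) and (\ref{cov}) it starts from $(D_{\ell'}^2+o(1))m$. By the Hoeffding--Azuma inequality, $\E[\Sigma'^2|\cG]\ge D_{\ell'}^2m/2$ outside an event in $\cG$ of probability at most $\exp(-cm^{13/15})$. The lemma follows.
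\end{proof}

We now check the conditions of Lemma \ref{Smooth} under $P$, for $L_1\le L<L_0$ and $\cA_L=\cH_{9L^3}$.

(a) Let $T_L$ be obtained from $Y_L$ by dropping $\langle\hat S_L\rangle_{L^\alpha}$ and the terms of the second sum with $n>N-9L^3$. The same operation turns $Y_{2L}$ into $T_L$. What was dropped is $O(L^{3.1})$, so (a) holds.

(b) By (\ref{approx}), (\ref{hatS}) and Lemma \ref{Mom}, $P(|Y_{2L}-Y_L|>1/L)\le CL^{-9}$. So the conditional probability of this event given $\bV$ is at most $L^{-6}$, outside an event determined by $\bV$ of probability at most $CL^{-3}$. The difference $Y_{2L}-Y_L$ is a function of $\bV$ and of an $\cF_{\ell'(N-8L^3)-2L,\infty}$-measurable vector. By (F1), conditioning on $\cA_L$ instead of $\bV$ changes the probability by at most $2\phi(L)$.

(c) Condition on $\cH_{L^3}$. Up to a constant, $Y_L$ is then $\Sigma-\langle\hat S_L\rangle_{L^\alpha}$, a sum of $L^3+1$ terms. Each of the first $L^3$ terms is a function of a single vector $\xi_{\ell'n,u_L}$. The last one is a function of a single $\cF_{\ell'N-r_{u_L},\infty}$-measurable vector.

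Under the conditional law these $L^3+1$ vectors satisfy (\ref{mix}), with their natural filtration and $r=r_{u_L}+\ell$. Indeed, fix $n$. Either the vectors up to the $n$-th are $\cH_{L^3}$-measurable, and so constant, or $\cH_{L^3}\subset\cF_{-\infty,\ell'n+r}$. In the second case we apply (F1) to both of these $\sigma$-algebras, which accounts for the factor $2$ in (\ref{mix}).

Apply Proposition \ref{Key} under the conditional law, with $k=10$. Outside the event of Lemma \ref{Variance} the variance is at least $cL^3$. For $1/(4L)\le|s|\le1/L$, (\ref{size}) and (\ref{BL}) give
\[
\operatorname{Re}\Lambda(is)\le-cL^3s^2+CL^3(B/L)^4\le-cL+C,\qquad\ve(is)\le CL^{-6}.
\]
By (\ref{complex}), $|\E[e^{isY_L}|\cH_{L^3}]|\le CL^{-6}$. The exceptional event belongs to $\cA_L\subset\cH_{L^3}$, so outside it the same bound holds given $\cA_L$.

Let $L_*\in[L_1,L_0]$ be the least scale such that none of the exceptional events in (b) and (c) occurs for $L_*\le L<L_0$. Then $L_*$ is a function of $\bV$ and $P(L_*=2L)\le CL^{-3}$, so $\E L_*\le C$. For $L_*\le L<L_0$, conditions (b) and (c) hold with $CL^{-6}$ in place of $L^{-5}$.

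\subsection{Passing to the conjugate measure}
Recall that $t\le CN^{-1/2}\ln^bN$. Let $X$ be a centered sum over $n\le2N$ of combinations of $F^*[n,w]$ and $G[n,w]$ with bounded coefficients. By (\ref{real}) with $k=2$,
\[
\ln\E e^{sX}\le\tfrac12s^2\Var X+1,\qquad|s|\le N^{-0.4}.
\]
This has two consequences. First, $\E e^{2tX}\le\exp(C\ln^{2b}N)$. So by the Cauchy--Schwarz inequality the integral of $e^{tX}$ over a negligible event is negligible, and in particular such events are negligible under $P_t$. Second, if $\Var X\le CM$ then, taking $s=\pm N^{-0.45}$, we see that $\{|X|>N^{0.46}\}$ is negligible.

Let $0\le f\le N^3$ be a function of the vectors $\xi_{j,u}$, $u\le w$, with $j$ in at most $\ell$ intervals of length at most $2\ell M$. We claim that, up to a negligible error,
\begin{equation}\label{compare}
\E_tf\le2\E f.
\end{equation}
Write $W=W_1+W_2$, where $W_1$ collects the $O(M)$ centered summands having an index within $M$ of these intervals. Then $e^{tW_1}=1+o(1)$ outside a negligible event. By (F1) the law of $(f,W_2)$ is at a negligible distance from the product of its marginals. By the Cauchy--Schwarz inequality, $\E[fe^{tW_2}]-\E f\,\E e^{tW_2}$ is therefore negligible. As $\E e^{tW_2}\ge1$, we also have $\E e^{tW}=(1+o(1))\E e^{tW_2}$, and (\ref{compare}) follows.

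By (\ref{cob}) and (\ref{approx}), $\E\cE_l^2\le C/M$. So (\ref{compare}) gives $\E_t\cE^2\le C(l_0+1)^2/M\le CN^{-0.7}$. In the same way Lemma \ref{Mom} and (\ref{hatS}) give $P_t(|\hat S_{L_0}|>L_0^\alpha)\le C/N$. Using (\ref{WY}), and applying (\ref{compare}) also to $L_*$, we obtain
\begin{equation}\label{close}
P_t(|W-Y|>1)\le CN^{-0.7},\qquad\E_tL_*\le C.
\end{equation}
Moreover, $\cE$ and $\hat S_{L_0}$ are bounded in $L^2(P)$. Hence
\begin{equation}\label{crude}
|W-Y|\le3N^{0.46}\quad\text{outside a negligible event.}
\end{equation}

Let $\tilde P$ be the probability measure whose density with respect to $P$ is proportional to $\exp(tY+t\langle W-Y\rangle_{3N^{0.46}})$. Up to $O(L_0)$, $Y$ is a sum of the type $X$ above. So by (\ref{crude}) the distance between $\tilde P$ and $P_t$ is negligible. By (a), the density of $\tilde P$ is an $\cA_{L_0/2}$-measurable factor times $1+O(tN^{0.46})=1+O(L_0^{-6})$. Since $\cA_{L_0/2}\subset\cA_L$, passing from $P$ to $\tilde P$ changes the conditional expectations in (b) and (c) by $O(L_0^{-6})$. Also $L_*$ is measurable with respect to every $\cA_L$. Thus, if $L_1$ is large enough, Lemma \ref{Smooth} applies to $\tilde P$ conditioned on any value of $L_*$. Averaging over these values and using (\ref{close}), we obtain
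\begin{multline}\label{main5}
\sup_y\Big|P_t(Y\le y)-\E_t\Theta\Big(\frac{y-Y}{L_0}\Big)\Big|\\
\le C\sum_{L\le L_0}\frac L{L_0}\sup_yP_t(L_*=L,\ |W-y|\le2L_0)+CN^{-0.7}.
\end{multline}

The $\sigma$-algebra $\cH_{m_0}$ is one of the $\sigma$-algebras $\cG_j$ used for $W$ in Section \ref{sec4.1}. By Lemma \ref{Variance}, $\Var(Y|\cH_{m_0})\ge cN$ outside a negligible event. By (\ref{crude}) and the bound $|W-Y|\le N^2$, also $\E[(W-Y)^2|\cH_{m_0}]\le10N^{0.92}$ outside a negligible event. So $\Gamma_{2,j}\ge cN$ outside a negligible event. In that case (\ref{size}) and (\ref{BL}) give $\operatorname{Re}\Lambda_j''(z)\ge cN-CNB^3|z|\ge cN/2$ for $|z|\le2/L_0$. By (\ref{complex}),
\[
\big|\E_t[e^{isW}|\cH_{m_0}]\big|\le2e^{-cNs^2}+CN^{-10},\qquad|s|\le1/L_0.
\]
Fourier inversion for $\varphi((W-y)/L_0)$ now shows that, outside the same event,
\begin{equation}\label{local}
P_t(|W-y|\le2L_0\,|\,\cH_{m_0})\le CL_0N^{-1/2}\quad\text{for all }y.
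\end{equation}
As $L_*$ is $\cH_{m_0}$-measurable, the right hand side of (\ref{main5}) is at most $CN^{-1/2}\E_tL_*+CN^{-0.7}\le CN^{-1/2}$.

By (\ref{close}) and (\ref{local}), replacing $Y$ by $W$ changes $\E_t\Theta((y-Y)/L_0)$ by at most
\[
CL_0^{-1}\E_t(1+|y-W|/L_0)^{-2}+CN^{-0.7}\le CN^{-1/2}.
\]
The function $\hat\psi(L_0s)$ equals $1$ for $|s|\le1/(2L_0)$ and vanishes for $|s|\ge\rho/2$. So Fourier inversion and (\ref{Esseen}) give $|\E_t\Theta((y-W)/L_0)-\Phi_t(y)|\le CN^{-1/2}$. Altogether $\sup_y|P_t(Y\le y)-\Phi_t(y)|\le CN^{-1/2}$. By (\ref{close}) the same holds for $W$. This is (\ref{goal}), and Theorem \ref{Main} is proved. \qed

\section{Optimality -- proof of Theorem \ref{Opt}}\label{sec6}
Let $\epsilon_n$, $n\in\bbZ$, be independent symmetric signs. The products $\epsilon_n\epsilon_{2n}\cdots\epsilon_{\ell n}$, $n\ge1$, are orthonormal. If $\gs=1$, take $\xi_n=\epsilon_n$ and $F(x)=\prod_l\langle x_l\rangle_1$. Then $v_N^2=N$ and $|Z_N|\le\sqrt N=\Delta_N$, which proves the theorem in this case.

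Let $\gs>1$. Then $\gs=\theta+1/\eta'$, where $\eta'=\eta$ under Assumption \ref{A1} and $\eta'=\max(1,\eta)$ under Assumption \ref{A2}. As is usual for stretched exponential tails (compare \cite{CDM}), the lower bound will come from a single long excursion. Let $V_n$, $n\in\bbZ$, be independent identically distributed variables with values in $\{0,1,\dots,\infty\}$, independent of the signs. We define a stationary sequence $s_n\ge0$ which is nondecreasing in every $V_j$.

If $\eta'<1$, let $P(V_n\ge j)=\exp(-j^{\eta'})$ and $s_n=\sup_{j\ge0}(V_{n-j}-j)$, and let $\cF_{k,l}$ be generated by $(V_j,\epsilon_j)$, $k\le j\le l$. Then $\phi(n)=0$ for $n\ge1$ and $P(s_n\ge j)\le C\exp(-j^{\eta'}/2)$. Restricting the supremum to $j\le r$ changes $s_n$ with probability at most $C\exp(-r^{\eta'}/2)$.

If $\eta'\ge1$, let $P(V_n\ge j)=\exp((j-1)^{\eta'}-j^{\eta'})$ for $j\ge1$, which is nonincreasing by convexity. Put
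\[
s_n=\inf_{j\ge0}(V_{n-j}+j)=\min(V_n,s_{n-1}+1),
\]
and let $\cF_{k,l}$ be generated by $(s_j,\epsilon_j)$, $k\le j\le l$. Then $s_n$ is a Markov chain with $P(s_n\ge j)=\exp(-j^{\eta'})$. Two copies driven by the same $V_1,V_2,\dots$ coincide from time $n$ on, whatever their states at time $0$, unless $V_j\ge j$ for all $1\le j\le n$. Hence $\phi(n)\le\exp(-n^{\eta'})$.

In both cases take $\xi_n=(s_n^{\eta'\zeta},\epsilon_n)$. Let $g(y)=|y|^\lambda$ if $\lambda\ge1$ and $g(y)=\min(|y|,1)$ if $\lambda=0$, so that $g_n:=g(s_n^{\eta'\zeta})=s_n^{\eta'\theta}\one_{\{s_n\ge1\}}$. Writing $x_l=(x_l',x_l'')$, set
\[
F(x)=g(x_1')-\E g_1+\prod_{l=1}^\ell\langle x_l''\rangle_1 .
\]
Then (\ref{F}) holds with $\kappa=1$. The moment condition holds because $s_n^{\eta'}$ has an exponential moment. In the first case $\beta_1(r)\le C\exp(-r^\eta/4)$ by the Cauchy--Schwarz inequality, and in the second $\beta_\infty\equiv0$. So the chosen assumption is satisfied. Also $\E S_N=0$ and $N\le v_N^2\le CN$.

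For $m\le N$ let $A_m=\{V_1\ge m\}$ in the first case and $A_m=\{s_m\ge m\}$ in the second. Then $P(A_m)=\exp(-m^{\eta'})$. On $A_m$ we have, for large $m$,
\[
\sum_{n=1}^m(g_n-\E g_1)\ge\sum_{j=1}^mj^{\eta'\theta}-m\E g_1\ge cm^{\eta'\gs},
\]
where for $\theta=0$ we use that $\E g_1=1-P(s_1=0)<1$. By Lemma \ref{Cum} and Chebyshev's inequality, the rest of $S_N$ is at least $-C\sqrt N$ with probability at least $1/2$. For fixed signs, this event and $A_m$ are both increasing in the independent variables $V_j$. So they are positively correlated by the Harris inequality \cite{Har}, and
\[
P\big(S_N\ge cm^{\eta'\gs}-C\sqrt N\big)\ge\tfrac12\exp(-m^{\eta'}).
\]
Given $\sqrt N\le y\le cN$, take $m=\lceil(C'y)^{1/(\eta'\gs)}\rceil$ with a large constant $C'$. Since $\eta'\gs\ge1$, we have $m\le N$ when $c$ is small. This proves (\ref{lower}).

Finally let $x=A\Delta_N$ and $y=xv_N$. Then $y\le CA\Delta_N^{2\gs}=o(N)$, and (\ref{lower}) gives
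\[
\ln P(Z_N\ge x)\ge-CA^{1/\gs}\Delta_N^2\ge-x^2/4
\]
for large $A$ and all large $N$. This contradicts the MDP at the scale $\Delta_N$. Since $(1+x^3)/\sqrt N=o(x^2)$, it contradicts (\ref{Cramer}) as well. \qed

\end{document}
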